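\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{Exact Tail Asymptotics of Waiting Times\\ in Polling Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study long delays in a cyclic polling system with any number of gated or exhaustive queues and with light-tailed service and switchover times. Choudhury and Whitt, and then Duffield, analyzed the stationary waiting time $W$ under the hypothesis that $\PP(W>x)\sim Cx^\beta e^{-\eta x}$. We find the exact asymptotics without this hypothesis. There are two regimes. In one of them the hypothesis holds. In the other, which contains all heavily loaded systems and all gated systems with bounded switchover times, the constant $C$ is replaced by a positive periodic function of $\log x$. We then show that this function is generically non-constant, so the hypothesis is false in general. Finally, we prove that in symmetric systems gated service gives a strictly larger decay rate than exhaustive service. This accounts for an effect that Choudhury and Whitt observed numerically.
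\end{abstract}

\section{Introduction}

In a polling system, several queues share one server, which visits them in turn. Such systems are used to model communication networks, production lines and traffic signals \cite{BMW}. Service requirements are often phrased as bounds on the probability of a long delay, which makes the tail of the waiting time a basic performance measure. For the two standard disciplines, gated and exhaustive service, the transform of the waiting time has been known for decades. However, it is built from an infinite product of iterated functions, and the tail cannot be read off from it. In this work we determine this tail when service and switchover times have exponential moments.

Takagi \cite{Takagi} gives an account of the classical transform analysis. Resing \cite{Resing} showed that the queue lengths at polling instants form a multi-type branching process with immigration. Van der Mei \cite{Mei} obtained the heavy-traffic limit of the waiting time, and Boxma, Deng and Resing \cite{BDR} obtained its tail in the regularly varying case. For light tails, Choudhury and Whitt \cite{CW} computed tail probabilities by numerical inversion and estimated the parameters in the asymptotic form
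\begin{equation}\label{form}
\PP(W>x)\sim Cx^\beta e^{-\eta x}.
\end{equation}
Abate, Choudhury, Lucantoni and Whitt \cite{ACLW} justified such estimates when an asymptotic form is assumed. The work closest to ours is that of Duffield \cite{Duffield}. Assuming \eqref{form}, he expressed $\beta$ and $\eta$ through the fixed points and Lyapunov exponents of the recursion that generates the transform. We adopt his dynamical viewpoint. To our knowledge, whether \eqref{form} actually holds has remained open. Choudhury and Whitt also found numerically that gated service tends to give smaller far tails than exhaustive service, although exhaustive service gives smaller means.

Periodic factors are familiar from other problems involving iteration. They go back to Harris \cite{Harris} for supercritical branching processes, where they are often too small to see numerically \cite{BB}. Odlyzko \cite{Odlyzko} found them in the enumeration of trees. Sidorova \cite{Sidorova} and Kutsenko \cite{Kutsenko} studied them in left tails of branching processes with immigration, and Kevei \cite{Kevei} developed Tauberian theory for them. These works iterate a function of one variable. Here the iteration is multi-dimensional, and we must first find out how it behaves on the boundary of its basin of attraction.

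In Proposition \ref{orbit} we show that the relevant boundary orbit always converges, to one of two fixed points. Theorem \ref{main} gives the exact asymptotics of $\PP(W>x)$ in both cases. In one case \eqref{form} holds, and in the other it holds up to a periodic factor. Theorem \ref{osc} shows that this factor is generically non-constant. In particular, \eqref{form} fails at almost every load in the symmetric gated system with exponential service times and constant switchover times. In Theorem \ref{compare} we prove that gated service has the lighter tail in symmetric systems.

Section \ref{model} describes the model and recalls the transform formulas. Section \ref{results} contains the theorems and the main steps of their proofs. The remaining proofs are in Section \ref{appendix}.

\section{Model and Previous Results}\label{model}

A server visits queues $1,\dots,N$ cyclically, where $N\ge2$. Customers arrive at queue $i$ as a Poisson process of rate $\lambda_i>0$, have service times distributed as $B_i>0$, and are served in order of arrival. Moving from queue $i$ to the next queue takes a switchover time distributed as $S_i\ge0$. All these inputs are independent. At a \emph{gated} queue the server serves the customers who were present when it arrived. At an \emph{exhaustive} queue it works until the queue is empty. We set $\rho_i=\lambda_i\EE B_i$ and assume $\rho=\sum_i\rho_i<1$. Let $W$ be the stationary waiting time at queue $1$.

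Let $\Theta_i$ be the busy period of an M/G/1 queue fed by the customers of queue $i$ alone, and define
\[
\phi_i(s)=\lambda_i(\EE e^{sB_i}-1),\qquad \psi_i(s)=\lambda_i(\EE e^{s\Theta_i}-1),\qquad r_i(s)=\EE e^{sS_i}.
\]
We make the following assumptions throughout.
\begin{itemize}
\item[(A1)] Each $B_i$ is non-arithmetic, and $\{s\in\mathbb R:\phi_i(s)<\infty\}$ is open.
\item[(A2)] We have $\sum_i\EE S_i>0$, and $r_i$ is finite exactly on $(-\infty,\nu_i)$, where $0<\nu_i\le\infty$. If $\nu_i<\infty$, then $r_i$ continues analytically to each point $\nu_i+\ii t$ with $t\neq0$, and for some $m_i>0$ the function $(\nu_i-s)^{m_i}r_i(s)$ continues analytically to $\nu_i$ with a nonzero value.
\end{itemize}
For example, all these times may be phase-type or gamma, or bounded with $B_i$ non-arithmetic. By strict convexity there are unique positive numbers $\gamma$, $\gamma_1$ and $\zeta_i$ such that
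\[
\sum_i\phi_i(\gamma)=\gamma,\qquad \phi_1(\gamma_1)=\gamma_1,\qquad \phi_i'(\zeta_i)=1,
\]
and $\gamma<\gamma_1$. We exclude two kinds of coincidence.
\begin{itemize}
\item[(A3)] We have $\gamma\ne\nu_i$ for all $i$, and $\gamma\ne\zeta_i$ for all exhaustive queues $i$.
\end{itemize}

Put $\omega_i=\zeta_i-\phi_i(\zeta_i)$. We recall the standard facts on the busy period (see, e.g., \cite{AW}). For real $x$, $\psi_i(x)$ is finite if and only if $x\le\omega_i$. For $\re x\le\omega_i$,
\begin{equation}\label{kendall}
\psi_i(x)=\phi_i(x+\psi_i(x)).
\end{equation}
For $x\in[0,\omega_i]$, the number $x+\psi_i(x)$ is the root of $s-\phi_i(s)=x$ in $[0,\zeta_i]$.

We now define the recursion. For a vector $u=(u_1,\dots,u_N)$, let $T_iu$ be obtained by replacing $u_i$ with
\[
\phi_i\Big(\sum_ju_j\Big)\ \text{ if queue $i$ is gated},\qquad
\psi_i\Big(\sum_{j\ne i}u_j\Big)\ \text{ if it is exhaustive}.
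\]
Let $i_n=N-(n\bmod N)$. The \emph{orbit} of $u$ is given by $u^{(0)}=u$ and $u^{(n+1)}=T_{i_n}u^{(n)}$. We write $s_n$ for the sum of the coordinates of $u^{(n)}$ and $y_n$ for the coordinate created at step $n$, and we put $y_{-j}=u_j$. Let $\chi_n=1$ if queue $i_n$ is exhaustive and $\chi_n=0$ otherwise. By \eqref{kendall},
\begin{equation}\label{rec}
s_n=y_{n-1}+\dots+y_{n-N},\qquad y_n=\phi_{i_n}(s_{n+\chi_n}),\qquad n\ge0.
\end{equation}
On a finite non-negative orbit, $s_{n+1}\le\zeta_{i_n}$ whenever $\chi_n=1$. Inequalities between vectors are understood coordinatewise. Finally, set
\[
f(u)=u^{(N)},\qquad g(u)=\prod_{n=0}^{N-1}r_{i_n}(s_n),\qquad F(u)=\prod_{n\ge0}r_{i_n}(s_n)=\prod_{j\ge0}g(f^j(u)).
\]

The following results are known \cite{Resing,Takagi}. In the variables $1+u_j/\lambda_j$, the functions $1+f_i/\lambda_i$ and $g$ are probability generating functions, and $F$ is the generating function of the stationary queue lengths when the server reaches queue $1$. Let $G$ be the moment generating function of the time between two successive arrivals of the server at queue $1$ if this queue is gated, and of the intervisit time of queue $1$ if it is exhaustive. Let $\mathbf e=(1,0,\dots,0)$. Then, for $s\in(-\lambda_1,0)$,
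\begin{equation}\label{wait}
G(s)=F(s\mathbf e),\qquad
\EE e^{sW}=\frac{1-\rho}{\sum_i\EE S_i}\cdot\frac{G(s)-G_0(s)}{s-\phi_1(s)},
\end{equation}
where $G_0(s)=G(\phi_1(s))$ if queue $1$ is gated and $G_0(s)=1$ if it is exhaustive.

We will also use Landau's theorem: the moment generating function of a non-negative random variable is singular at its abscissa of convergence \cite[Chapter II]{Widder}. The letters $c,c',C$ denote positive constants that may change from line to line. A \emph{sector} is a set $\{0<|z|<\delta,\ |\arg z|<\theta\}$ with $\delta>0$ and $\pi/2<\theta<\pi$.

\section{Results}\label{results}

Call $s\ge0$ \emph{admissible} if the orbit of $s\mathbf e$ is finite, tends to $0$, and satisfies $s_n<\nu_{i_n}$ for all $n$. Let $\sigma$ be the supremum of the admissible numbers. We call the orbit of $\sigma\mathbf e$ the \emph{critical orbit}. Step $n$ of this orbit is \emph{saturated} if $\chi_n=1$ and $s_{n+1}=\zeta_{i_n}$, and it is \emph{singular} if $s_n=\nu_{i_n}$. Let $u^*=(\phi_1(\gamma),\dots,\phi_N(\gamma))$. We first describe the critical orbit.

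\begin{proposition}\label{orbit}
We have $0<\sigma<\infty$, and $\sigma\le\gamma$ if queue $1$ is gated or $\gamma\le\zeta_1$. The critical orbit satisfies $y_n\le\gamma$ and $s_n\le\nu_{i_n}$ for $n\ge0$, and it has finitely many saturated or singular steps. Exactly one of the following holds.

(1) The critical orbit converges to $u^*$. In this case
\begin{equation}\label{reg}
\gamma<\nu_i\ \text{ for all }i,\qquad \gamma<\zeta_i\ \text{ for all exhaustive }i.
\end{equation}

(2) The critical orbit converges to $0$. In this case it has at least one saturated or singular step.
\end{proposition}
\begin{proof}
See Section \ref{proof_orbit}.
\end{proof}

Let $\alpha_n=2^{-k}$, where $k$ is the number of saturated steps with index less than $n$, and define
\[
\alpha=\lim_{n\to\infty}\alpha_n,\qquad p=\sum_{n\ \mathrm{singular}}m_{i_n}\alpha_n.
\]
Under \eqref{reg}, let $a_i=\phi_i'(\gamma)$ and
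\[
H(x)=\prod_{i\ \mathrm{gated}}\frac1{1+a_i(1-x)}\prod_{i\ \mathrm{exhaustive}}\big(1-a_i(1-x)\big).
\]
This is the generating function of a sum of independent geometric and Bernoulli variables. Its mean is $\sum_ia_i>1$, and $H(0)>0$. Hence $H$ has a unique fixed point in $(0,1)$. We denote it by $1/\mu$ and set
\[
\kappa=\frac{\sum_i\log r_i(\gamma)}{\log\mu}>0.
\]

\begin{theorem}\label{main}
(1) If the critical orbit converges to $u^*$, then
\[
\PP(W>x)\sim\Pi(\log x)\,x^{\alpha\kappa+p-1}e^{-\sigma x},
\]
where $\Pi$ is strictly positive, real-analytic and periodic with period $(\log\mu)/\alpha$.

(2) If the critical orbit converges to $0$, then \eqref{form} holds with $C>0$, $\eta=\min(\sigma,\gamma_1)$ and
\[
\beta=\begin{cases}
-1-\alpha,&\sigma<\gamma_1,\ p=0,\\
p-1,&\sigma<\gamma_1,\ p>0,\\
p,&\sigma=\gamma_1,\\
0,&\sigma>\gamma_1.
\end{cases}
\]
\end{theorem}

If no step is saturated or singular, Proposition \ref{orbit} puts us in case (1) with $\alpha=1$ and $p=0$. The result then reads
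\begin{equation}\label{typical}
\PP(W>x)\sim\Pi(\log x)\,x^{\kappa-1}e^{-\sigma x}.
\end{equation}
This covers every gated system with bounded switchover times. It also covers every system in which $N\gamma<\nu_i$ for all $i$ and $N\gamma<\zeta_i$ for all exhaustive $i$, since then $s_n\le N\gamma$. If the arrival rates are scaled so that $\rho\uparrow1$, then $\gamma\to0$ while the $\zeta_i$ stay away from zero. Hence \eqref{typical} holds at all sufficiently high loads. The intuition is that a long delay builds up over many cycles, each about $\mu$ times as long as the previous one. The periodic factor reflects the fact that the number of these cycles is an integer.

As an example, take two exhaustive queues with bounded switchover times. If $\gamma<\min(\zeta_1,\zeta_2)$, then \eqref{typical} holds with
\[
\sigma=\phi_1(\gamma),\qquad \mu=\frac{a_1a_2}{(1-a_1)(1-a_2)}.
\]
If instead the two queues are identical and $\gamma>\zeta_1$, then $\sigma=\omega_1$ and only step $0$ is saturated. In that case $\PP(W>x)\sim Cx^{-3/2}e^{-\omega_1x}$.

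The proof of Theorem \ref{main} rests on three propositions, which are proved in Section \ref{proof_main}. The first constructs the function that produces the oscillation.

\begin{proposition}\label{Kprop}
Assume \eqref{reg}. There are $\theta\in(\pi/2,\pi)$ and a map $\Psi$, analytic near $0$ and on $\{|\arg w|<\theta\}$, with $\Psi(0)=u^*$, $\Psi'(0)<0$ and $\Psi(\mu w)=f(\Psi(w))$, such that
\begin{equation}\label{Kdef}
K(w)=w^\kappa\prod_{n<0}\frac{g(\Psi(\mu^nw))}{g(u^*)}\prod_{n\ge0}g(\Psi(\mu^nw))
\end{equation}
is bounded and analytic on $\{|\arg w|<\theta\}$ and satisfies $K(\mu w)=K(w)$. Moreover, $K(w)=w^\kappa P(w)P(\mu w)$, where $P$ is analytic on the same set, is positive and completely monotone on $(0,\infty)$, and satisfies $P(\mu^2w)=\mu^{-\kappa}P(w)$.
\end{proposition}

The second describes the dominant singularity of $G$.

\begin{proposition}\label{Gprop}
The function $G$ is finite on $(-\infty,\sigma)$ and continues analytically to each point $\sigma+\ii t$ with $t\ne0$. The function $G(\sigma-z)$ continues analytically to a sector, in which, as $z\to0$,
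\[
G(\sigma-z)=\begin{cases}
z^{-\alpha\kappa-p}\big(cK(c'z^\alpha)+o(1)\big)&\text{in case (1)},\\
z^{-p}(c+o(1))&\text{in case (2) with }p>0,\\
G(\sigma)-z^{\alpha}(c+o(1))&\text{in case (2) with }p=0.
\end{cases}
\]
\end{proposition}

The third turns a singularity into a tail. It combines the contour method of Flajolet and Odlyzko \cite{FO} with the smoothing argument of the Wiener--Ikehara theorem \cite{Korevaar}, so that no bound at $\pm\ii\infty$ is needed. Let $J$ be analytic on $\{|\arg z|<\theta\}$, where $\theta>\pi/2$, and suppose $J(e^Tz)=J(z)$ for some $T>0$. Then $J(z)=\sum_{k\in\ZZ}J_kz^{-\ii\tau_k}$ with $\tau_k=2\pi k/T$, and $J_k=O(e^{-\theta'|\tau_k|})$ for every $\theta'<\theta$. By Stirling's formula, for real $b$ the series
\begin{equation}\label{fourier}
\Pi_{b,J}(t)=\sum_{k\in\ZZ}\frac{J_k\,e^{\ii\tau_kt}}{\Gamma(b+\ii\tau_k)}
\end{equation}
converges exponentially fast and is real-analytic. If $b>0$, termwise integration shows that $x^{b-1}\Pi_{b,J}(\log x)$ has Laplace transform $z^{-b}J(z)$.

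\begin{proposition}\label{tauber}
Let $\eta>0$, and suppose that $L(z)=\int_0^\infty e^{(\eta-z)x}\PP(W>x)\,dx$ converges for $\re z>0$. Suppose that $L$ continues analytically to each point $\ii t$ with $t\ne0$, and to a sector in which
\[
L(z)=L_0+z^{-b}(J(z)+o(1))\qquad\text{as }z\to0,
\]
where $L_0$ is a constant and $b$, $J$ are as above. Then
\[
\PP(W>x)=x^{b-1}e^{-\eta x}\big(\Pi_{b,J}(\log x)+o(1)\big).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\eta=\min(\sigma,\gamma_1)$. By Landau's theorem, the second formula in \eqref{wait} holds for $0<\re s<\eta$. Moreover $L(z)=(\EE e^{(\eta-z)W}-1)/(\eta-z)$.

Suppose first that $\sigma<\gamma_1$. By Proposition \ref{orbit}, this is always so in case (1). On the line $\re s=\sigma$ we have $\re\phi_1(s)\le\phi_1(\sigma)<\sigma$. Therefore
\[
L(z)=h_1(z)G(\sigma-z)+h_2(z),
\]
where $h_1,h_2$ are analytic near the imaginary axis and $h_1(0)>0$. We now apply Propositions \ref{Gprop} and \ref{tauber}. In case (2) with $p>0$, we take $b=p$ and $J$ a positive constant. In case (2) with $p=0$ we have $\alpha\le1/2$, and we take $b=-\alpha$ and $J$ a negative constant. Since $\Gamma(-\alpha)<0$, the resulting constant is positive. In case (1) we take $b=\alpha\kappa+p$ and $J(z)=cK(c'z^\alpha)$, and we set $\Pi=\Pi_{b,J}$.

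We must show that $\Pi>0$. By Proposition \ref{Kprop},
\[
z^{-b}J(z)=C\,\big[z^{-p/2}P(c'z^\alpha)\big]\big[z^{-p/2}P(\mu c'z^\alpha)\big].
\]
Each bracket is completely monotone, because $\alpha\le1$. Each also equals $z^{-b/2}$ times a multiplicatively periodic analytic function. So each is the Laplace transform of a function $x^{b/2-1}\Pi_j(\log x)$, $j=1,2$, where $\Pi_j$ is periodic, real-analytic, non-negative and not identically zero. Such a function has only isolated zeros. The convolution of the two is therefore continuous and strictly positive on $(0,\infty)$. By uniqueness of Laplace transforms it equals $C^{-1}x^{b-1}\Pi(\log x)$.

Suppose now that $\sigma\ge\gamma_1$. Then we are in case (2) and queue $1$ is exhaustive. The function $s-\phi_1(s)$ has a simple zero at $\gamma_1$, with negative derivative. It has no other zero on $\re s=\gamma_1$, because $B_1$ is non-arithmetic. Since $G(\gamma_1)\in(1,\infty]$, we get $L(z)=z^{-b}(c+o(1))$, with $b=1$ if $\sigma>\gamma_1$ and $b=1+p$ if $\sigma=\gamma_1$. Proposition \ref{tauber} completes the proof.
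\end{proof}

\subsection{Results for the Periodic Factor}

In case (1) of Theorem \ref{main}, the form \eqref{form} holds if and only if $\Pi$ is constant. By \eqref{fourier}, this happens if and only if $K$ is constant. The next result shows that this is exceptional.

\begin{theorem}\label{osc}
(1) Fix the arrival rates, service laws and disciplines, with $\gamma<\zeta_i$ for all exhaustive $i$. Let $S_i=tY_i$, where each $Y_i\ge0$ is bounded, gamma or phase-type, and at least one $Y_i$ is not constant. Let $t_0=\sup\{t:\EE e^{t\gamma Y_i}<\infty\text{ for all }i\}$. Then the set of $t\in(0,t_0)$ for which $K$ is constant has no accumulation point in $[0,t_0)$.

(2) Let all queues be gated, with equal arrival rates, a common exponential service law and constant switchover times. Then $K$ is non-constant whenever $\rho\le1/(250N)$, and the set of loads $\rho$ for which $K$ is constant has no accumulation point in $(0,1)$.
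\end{theorem}
\begin{proof}
See Section \ref{proof_osc}.
\end{proof}

For instance, take any gated system with bounded switchover times that are not all constant, and multiply these times by $t$. Then \eqref{form} is false for all $t>0$ outside a locally finite set.

\subsection{Gated Versus Exhaustive Service}

We now compare the decay rates given by Theorem \ref{main} for the two disciplines.

\begin{theorem}\label{compare}
Suppose that all queues have the same arrival rate and service law, and that $\nu_i=\infty$ for all $i$. Then the exponential decay rate of $\PP(W>x)$ is strictly larger when all queues are gated than when all queues are exhaustive.
\end{theorem}

Symmetry cannot simply be dropped. If $N=2$, $B_2$ is bounded and $\lambda_2$ is small, then exhaustive service gives $\sigma>\gamma_1$ and hence the rate $\gamma_1$, while gated service gives a rate of at most $\gamma<\gamma_1$.

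In the proof we bound the gated orbit by the exhaustive orbit with each of its local minima repeated once. To control these minima we track changes of sign, an idea familiar from delay equations \cite{MS}.

\begin{proof}
We drop the index $i$ and put $y^*=\gamma/N$. Let $s$ be the value of $\sigma$ for exhaustive service. Let $(y_m)$ and $(s_m)$ refer to the exhaustive critical orbit, with $y_{-1}=s$ and $y_m=0$ for $m\le-2$. By Proposition \ref{orbit}, $y_m$ converges to $0$ or $y^*$. Define
\[
V_n=(y_{n-N+1},\dots,y_n),\qquad \Phi(x_1,\dots,x_N)=\big(x_2,\dots,x_N,\phi(x_1+\dots+x_N)\big).
\]
The map $\Phi$ is one step of the gated recursion. It is monotone and convex, and $\Phi(0)=0$. We claim that
\begin{equation}\label{claim}
\liminf_{j\to\infty}\ \max_l\,(\Phi^jV_0)_l\le y^*.
\end{equation}

Assume this for the moment. After one step, the gated orbit of $s\mathbf e$ is at $x(s)=(0,\dots,0,s,\phi(s))$. Since $\phi(s)<y_0$, we have $\Phi^Nx(s)<\Phi^NV_0$. By continuity, $\Phi^Nx(s')<\Phi^NV_0$ for some $s'>s$. For $\tau\in(0,1)$, the gated orbit of $\tau s'\mathbf e$ is at most $\tau$ times that of $s'\mathbf e$. By \eqref{claim} it is at some time strictly below $u^*$, and then it tends to $0$ by Lemma \ref{conv} in the Appendix. So the value of $\sigma$ for gated service is at least $s'>s$, which proves the theorem.

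It remains to prove \eqref{claim}. Put
\[
D_m=y_m-y_{m-1},\qquad E_m=y_{m-1}-y_{m-N}=D_{m-1}+\dots+D_{m-N+1}.
\]
For $m\ge0$ we have $y_m=\psi(y_{m-1}+\dots+y_{m-N+1})$, so $D_m$ and $E_m$ have the same sign for $m\ge1$. If $y_0\ge s$, then $(y_m)$ is non-decreasing, so $V_0\le u^*$ and \eqref{claim} follows. If $y_0<s$ and $N=2$, then $2\phi(s_1)<s_1$. Hence $s_1<\gamma$ and $\Phi V_0=(y_0,y_0)\le u^*$. We may thus assume $N\ge3$ and $y_0<s$, so that $D_0<0<D_1$.

Call $m$ \emph{rising} if $D_m\ge0$ and \emph{falling} otherwise. Split $\ZZ$ into maximal runs of one type, $I_0=\{m\le-1\}$, $I_1=\{0\}$, $I_2,\dots$. The even runs are rising. If $I_k$ has a last element, we call it $e_k$. We show that
\begin{equation}\label{runs}
e_k-N+1\in I_{k-2}\qquad\text{for }k\ge2.
\end{equation}
Since $E_{m+1}-E_m=D_m-D_{m-N+1}$, a change of type between $m=e_k$ and $m+1$ forces $m-N+1$ to have the same type as $m$. It cannot lie in $I_k$, for then $m+1$ would have that type too. This gives \eqref{runs} for $k=2$. For $k>2$, the index $e_k-N+1$ comes after $e_{k-1}-N+1$, which lies in $I_{k-3}$ by induction. This proves \eqref{runs}.

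For $0\le n\le m\le n+N-1$, let $V_{n,m}$ be the vector $(y_{m-N+2},\dots,y_m)$ with an extra copy of $y_n$ inserted between the positions of $y_n$ and $y_{n+1}$. Thus $V_{n,n}=\Phi V_n$ and $V_{n,n+N-1}=V_{n+N-1}$. If $y_l\ge y_n$ for $n\le l\le m$, then
\begin{equation}\label{insert}
\Phi^{m-n+1}V_n\le V_{n,m}.
\end{equation}
This follows by induction on $m$, because the sum of $V_{n,m-1}$ is $s_{m+1}-y_m+y_n\le s_{m+1}$, and $\phi(s_{m+1})=y_m$.

Now let $n=e_k$ with $k$ odd, and suppose that some iterate of $V_0$ is at most $V_n$. This is true for $k=1$. There are three cases.

(a) \emph{The runs $I_{k+1}$ and $I_{k+2}$ are finite.} Let $m=e_{k+2}$. By \eqref{runs}, $m-N+1\le n$ and $y$ decreases on $[m-N+1,n]$. Since $E_{m+1}\ge0$, we get $y_m\ge y_{m-N+1}\ge y_n$. On $[n,m]$ the sequence rises and then falls, so \eqref{insert} applies. The decrease on $[m-N+1,n]$ also gives $V_{n,m}\le V_m$. So some later iterate of $V_0$ is at most $V_m$, and we continue with $k+2$. If this case occurs for every odd $k$, then \eqref{claim} follows from the convergence of $y_m$.

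(b) \emph{The run $I_{k+1}$ is infinite.} Then $y_n\le y_l\le y^*$ for $l\ge n$, and \eqref{insert} gives $\Phi^NV_n\le u^*$.

(c) \emph{The run $I_{k+1}$ is finite and $I_{k+2}$ is infinite.} By \eqref{runs}, $n+N\in I_{k+2}$, so $y_{n+N-1}<y_n$. Let $m\le n+N-1$ be the first index after $n$ with $y_m<y_n$. Then $m\in I_{k+2}$, so $y_{m-N}>y_{m-1}\ge y_n$. Since $m-N\ge e_{k+1}-N+1\in I_{k-1}$, the sequence is unimodal on $[m-N,n]$. Hence all entries of $V_{n,m-1}$ are at least $y_n$. Their sum $\Sigma=s_{m+1}-y_m+y_n$ lies in $[s_{m+1},s_m]\subset[0,\zeta]$, where $\phi'\le1$. Thus $\phi(\Sigma)\le y_m+(y_n-y_m)=y_n$. Replacing an entry by $y_n$ does not increase the sum, so $\Phi^NV_{n,m-1}\le(y_n,\dots,y_n)$. Finally, $\phi(Ny_n)\le\phi(\Sigma)\le y_n$ gives $y_n\le y^*$.

In cases (b) and (c), \eqref{insert} thus shows that some iterate of $V_0$ is at most the fixed point $u^*$. This proves \eqref{claim}.
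\end{proof}

\section{Appendix}\label{appendix}

\subsection{Proof of Proposition \ref{orbit}}\label{proof_orbit}

Call a complex argument of $\phi_i$, $\psi_i$ or $r_i$ \emph{interior} if its real part lies in the interior of the set where that function is finite. Let $\cD$ be the set of $u\in\CC^N$ whose orbit tends to $0$ and uses only interior arguments, including those of the factors of $F$.

\begin{lemma}\label{basin}
(a) The set $\cD$ is open and contains $0$, and $F$ is analytic on $\cD$.

(b) Let $\bar u\in\cD$ be non-negative. If $\re u\le\bar u$, and $u_j=0$ whenever $\bar u_j=0$, then $u\in\cD$.
\end{lemma}
\begin{proof}
(a) Fix $\vartheta\in(\rho,1)$, and suppose that $|u_j|\le t\rho_j$ for all $j$. The new coordinate of $T_iu$ has modulus at most $\phi_i(t\rho)$ or $\psi_i(t(\rho-\rho_i))$. Since $\phi_i'(0)=\rho_i$ and $\psi_i'(0)=\rho_i/(1-\rho_i)$, both bounds are at most $\vartheta t\rho_i$ for small $t$. So orbits that come close to $0$ converge to it geometrically and uniformly. This gives (a).

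(b) Choose $C$ with $|u_j|\le C\bar u_j$ for all $j$. If $\re x\le\bar x$, $|x|\le C\bar x$ and $X\ge0$, then
\[
\re(e^{xX}-1)\le e^{\bar xX}-1,\qquad |e^{xX}-1|\le|x|\int_0^Xe^{\bar xt}dt\le C(e^{\bar xX}-1).
\]
Taking $X=B_i$ or $\Theta_i$, we see that the inequalities $\re u\le\bar u$ and $|u_j|\le C\bar u_j$ persist along the two orbits.
\end{proof}

The next lemma is a maximum principle for the recursion.

\begin{lemma}\label{conv}
Every bounded non-negative orbit converges to $0$ or to $u^*$. Under \eqref{reg}, every $u$ with $\re u<u^*$ lies in $\cD$.
\end{lemma}
\begin{proof}
Let $n\ge N$, $i=i_n$ and $n'=n+\chi_n-N$. By \eqref{rec},
\[
s_{n+1}-s_n=\phi_i(s_{n+\chi_n})-\phi_i(s_{n'}).
\]
We claim that
\begin{equation}\label{maxp}
s_{n+1}<s_n\ \Rightarrow\ s_{n'}>s_n,\qquad s_{n+1}>s_n\ \Rightarrow\ s_{n'}<s_n.
\end{equation}
For $\chi_n=0$ this holds because $\phi_i$ is strictly increasing. For $\chi_n=1$, both $s_{n+1}$ and $s_{n'}$ lie in $[0,\zeta_i]$. If $s_{n+1}\ne s_n$, then $s_{n+1}-s_n=c(s_{n+1}-s_{n'})$ for some $c\in(0,1)$, so $s_n$ lies strictly between $s_{n+1}$ and $s_{n'}$.

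Let $\bar s=\limsup s_n$. Choose $n_k\to\infty$ in one residue class modulo $N$ such that $s_{n_k+j}\to\tilde s_j$ for all $j\in\ZZ$, with $\tilde s_0=\bar s$. The arguments of $\phi_i$ stay in the set $\{s\ge0:\phi_i(s)\le\sup_ns_n\}$, which is compact and on which $\phi_i$ is continuous. Hence $(\tilde s_j)$ satisfies a shifted copy of \eqref{rec}, with the same bounds $\zeta_i$, and so it satisfies \eqref{maxp}. Since $\tilde s_j\le\bar s$ for all $j$, it follows that $\tilde s_j=\bar s$ for all $j\ge0$. Then \eqref{rec} gives $\bar s=\sum_i\phi_i(\bar s)$, so $\bar s\in\{0,\gamma\}$.

In the same way, $\liminf s_n\in\{0,\gamma\}$. If $\liminf s_n=0$, the orbit tends to $0$ by Lemma \ref{basin}(a). Otherwise $s_n\to\gamma$, and the orbit tends to $u^*$.

Under \eqref{reg}, each $T_i$ fixes $u^*$. By convexity and monotonicity, for $\tau\in(0,1)$ the orbit of $\tau u^*$ stays at most $\tau u^*$. So it tends to $0$, and $\tau u^*\in\cD$. The last assertion now follows from Lemma \ref{basin}(b).
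\end{proof}

\begin{proof}[Proof of Proposition \ref{orbit}]
Lemma \ref{basin}(a) gives $\sigma>0$. Let $s$ be admissible, and suppose that $y_n\ge\gamma$ for some $n\ge0$. Then $s_{n+1},\dots,s_{n+N}\ge\gamma$. Steps $n,\dots,n+N-1$ visit every queue, so $\gamma\le\zeta_i$ for all exhaustive $i$, and each $T_i$ fixes $u^*$. By \eqref{rec} we also have $u^{(n+N)}\ge u^*$. The orbit then stays at least $u^*$, a contradiction.

Thus $y_n<\gamma$ for $n\ge0$. In particular $\phi_N(s)<\gamma$, so $\sigma<\infty$. If queue $1$ is gated or $\gamma\le\zeta_1$, the same argument applies to $n=-1$ and gives $\sigma\le\gamma$.

By monotone convergence, the critical orbit is the limit of the orbits of $s\mathbf e$ as $s\uparrow\sigma$. This gives the two stated bounds. By Lemma \ref{conv} the critical orbit tends to $0$ or $u^*$. By (A3) only finitely many steps are saturated or singular, and \eqref{reg} holds if the limit is $u^*$. If the limit were $0$ and there were no such step, then $\sigma\mathbf e\in\cD$. Since $\cD$ is open, this would contradict the definition of $\sigma$.
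\end{proof}

\subsection{Lemmas and Propositions for Proof of Theorem \ref{main}}\label{proof_main}

\subsubsection{Results near the Fixed Point}

Here we assume \eqref{reg}. Then $f$ and $g$ are analytic near $\{\re u\le u^*\}$, with $f(u^*)=u^*$ and $g(u^*)=\mu^\kappa$. Let $M$ be the Jacobian matrix of $f$ at $u^*$. Its entries are non-negative.

\begin{lemma}\label{eigen}
The number $\mu$ is a simple eigenvalue of $M$ with an eigenvector $v>0$. All other eigenvalues have modulus less than $1$.
\end{lemma}
\begin{proof}
Suppose that $Mv=v/x$ with $v\ne0$ and $0<|x|\le1$. In the linearized cycle each $v_i$ is replaced once, by $v_i/x$. Let $\ell_n$ be the sum of the coordinates after $n$ steps, so that $\ell_0=x\ell_N$. Linearizing \eqref{rec} gives, with $i=i_n$,
\begin{equation}\label{lin}
v_i=xa_i\ell_{n+\chi_n},\qquad \ell_{n+1}-\ell_n=a_i(1-x)\ell_{n+\chi_n}.
\end{equation}
Solving backwards, we see that $\ell_N$ determines $v$ and that $\ell_0=H(x)\ell_N$. So the eigenspace is one-dimensional and $H(x)=x$.

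If $x=1$, then \eqref{lin} gives $\sum_ia_i=1$, which is false. Since $H(0)>0$ and $H'(0)>0$, we have $|H(x)|<1$ at every other point of the closed unit disc. By the Schwarz lemma, $H$ has at most one fixed point in the open disc. Hence $x=1/\mu$.

Conversely, take $x=1/\mu$ and $\ell_N=1$. Then \eqref{lin} defines numbers $0<\ell_0<\dots<\ell_N$ and a vector $v>0$. Summing \eqref{lin} gives $\sum_iv_i=\ell_0$, so $Mv=\mu v$. As $M\ge0$ and $v>0$, the matrices $\mu^{-n}M^n$ are bounded. So $\mu$ has no nontrivial Jordan block.
\end{proof}

We keep the normalization $\ell_N=1$. Write vectors as $\xi v+x$, where $x$ lies in the complementary invariant subspace of $M$. We use the norm $\max(|\xi|,\|x\|)$, with $\|x\|$ chosen so that $M$ is a strict contraction on that subspace. Then $\|M\|=\mu$. Fix $\bar\mu\in(\mu,\mu^2)$ and a small closed ball $\mathcal B$ around $u^*$ on which $f$ and $g$ are analytic and $\|Df\|\le\bar\mu$.

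\begin{proof}[Proof of Proposition \ref{Kprop}]
We use Poincar\'e's classical construction. Define
\[
\lambda_j+\Psi^{[0]}_j(w)=(\lambda_j+u_j^*)\exp\Big(-\frac{v_jw}{\lambda_j+u^*_j}\Big),\qquad \Psi^{[n+1]}(w)=f(\Psi^{[n]}(w/\mu)).
\]
Since $Mv=\mu v$, we have $\Psi^{[1]}-\Psi^{[0]}=O(|w|^2)$. By induction, on a small disc all $\Psi^{[n]}$ take values in $\mathcal B$ and
\begin{equation}\label{poincare}
\|\Psi^{[n+1]}(w)-\Psi^{[n]}(w)\|\le C(\bar\mu/\mu^2)^n|w|^2.
\end{equation}
The limit $\Psi$ is analytic, and it satisfies $\Psi(w)=u^*-wv+O(|w|^2)$ and $\Psi(\mu w)=f(\Psi(w))$.

The functions $\lambda_j+f_j$ and $g$ are power series with non-negative coefficients in the variables $\lambda_k+u_k$. So $\lambda_j+\Psi_j^{[n]}$ is the Laplace transform of a positive measure on $[0,\infty)$ of mass $\lambda_j+u_j^*$. By Helly's theorem the same holds for $\lambda_j+\Psi_j$, and the limiting measure has first moment $v_j>0$. This extends $\Psi$ and its functional equation to $\re w\ge0$. It also shows that $g\circ\Psi$ is completely monotone, and that $\re\Psi(w)<u^*$ for all small $w\ne0$ with $\re w\ge0$. For such $w$ we have $\Psi(w)\in\cD$ by Lemma \ref{conv}.

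Fix a small $\delta$. Since $\cD$ is open, there is $\theta>\pi/2$ such that $\Psi$ maps the compact set
\[
\mathcal A_\delta=\{\delta/\mu\le|w|\le\delta,\ |\arg w|\le\theta\}
\]
into $\cD$. By the functional equation, $\Psi$ extends to all $w\neq0$ with $|\arg w|\le\theta$ and maps these points into $\cD$. Hence both products in \eqref{Kdef} converge locally uniformly there.

Let $P$ be the product of the factors with even $n$. It is completely monotone, being a limit of products of such functions. Shifting the index shows that $P(\mu w)$ is the product of the factors with odd $n$, and that $P(\mu^2w)=P(w)/g(u^*)$. Thus $K(w)=w^\kappa P(w)P(\mu w)=K(\mu w)$. Finally, $K$ is bounded because it is continuous on $\mathcal A_\delta$.
\end{proof}

We next follow a curve of orbits as it passes the saddle point $u^*$. The argument is an analytic version of the inclination lemma for hyperbolic fixed points.

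\begin{lemma}\label{saddle}
Let $u(w)$ be analytic near $0$, with $u(0)\ge0$ and $u'(0)<0$. Suppose that the orbit of $u(0)$ uses only interior arguments and converges to $u^*$. Then $u(w)\in\cD$ for small $w\ne0$ with $|\arg w|\le\theta$, and there are $c,c'>0$ such that, for these $w$,
\[
F(u(w))=w^{-\kappa}\big(cK(c'w)+o(1)\big)\qquad\text{as }w\to0.
\]
\end{lemma}
\begin{proof}
Let $U_n=f^n(u(0))=u^*+\xi_nv+x_n$. If $|\xi_n|>\|x_n\|$ for some large $n$, then by Lemma \ref{eigen} this inequality persists and $|\xi_n|$ grows geometrically, which is impossible. So $|\xi_n|\le\|x_n\|$ for large $n$, and the contraction gives $\|U_n-u^*\|\le\epsilon\vartheta^n$ for some $\epsilon>0$ and $\vartheta<1$.

Replacing $u$ by $f^j\circ u$ preserves the hypotheses and changes $F(u(w))$ by an analytic factor that is positive at $0$. We may therefore assume that $\epsilon$ is small.

Let $\Delta_j=f^j(u(w))-U_j$ and $M_j=Df(U_j)$. As long as the iterates remain in $\mathcal B$,
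\[
\Delta_{j+1}=M_j\Delta_j+O(\|\Delta_j\|^2),\qquad \|M_j\|\le\mu(1+C\vartheta^j).
\]
By induction, if $\delta$ is small and $\mu^n|w|\le\delta$, then the iterates remain in $\mathcal B$ and $\|\Delta_j\|\le C\mu^j|w|$ for $j\le n$. Put $\Psi_n(w)=f^n(u(\mu^{-n}w))$. Summing the quadratic errors gives, uniformly in $n$ and $|w|\le\delta$,
\begin{equation}\label{approx}
\Psi_n(w)=U_n-wv^{[n]}+O(|w|^2),\qquad v^{[n]}=-\mu^{-n}M_{n-1}\cdots M_0\,u'(0).
\end{equation}

The vectors $v^{[n]}$ are bounded and satisfy $v^{[n+1]}=\mu^{-1}Mv^{[n]}+O(\vartheta^n)$. So they converge to $c'v$ for some real $c'$. The entries of $M_j$ are polynomials with non-negative coefficients in the positive slopes of the $N$ steps. Hence $M_j\ge(1-C\epsilon\vartheta^j)M$ entrywise. Since $-u'(0)\ge cv$, it follows that $c'>0$.

Decrease $\delta$ so that $\Psi(c'w)\in\mathcal B$ for $|w|\le\delta$. We have $\Psi_n(w)=f^j(\Psi_{n-j}(\mu^{-j}w))$ and $\Psi(c'w)=f^j(\Psi(c'\mu^{-j}w))$. So \eqref{approx} gives, for each $j$,
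\[
\limsup_{n\to\infty}\sup_{|w|\le\delta}\|\Psi_n(w)-\Psi(c'w)\|\le C\bar\mu^j\mu^{-2j}.
\]
Thus $\Psi_n(w)\to\Psi(c'w)$ uniformly. Next, let
\[
A_n(w)=\prod_{j=1}^n\frac{g(\Psi_{n-j}(\mu^{-j}w))}{g(u^*)}.
\]
The $j$th factor is $1+O(\vartheta^{n-j}+\mu^{-j})$. Treating the two ends of the product separately, we obtain uniformly
\[
A_n(w)\to\prod_{l\ge0}\frac{g(U_l)}{g(u^*)}\ \prod_{j\ge1}\frac{g(\Psi(c'\mu^{-j}w))}{g(u^*)},
\]
and the first product is a positive number.

Given a small $w\ne0$ with $|\arg w|\le\theta$, choose $n$ with $\xi=\mu^nw\in\mathcal A_\delta$. For large $n$, the points $\Psi_n(\xi)$ lie in a fixed compact subset of $\cD$. Hence $u(w)\in\cD$, and
\[
w^\kappa F(u(w))=\xi^\kappa A_n(\xi)F(\Psi_n(\xi))=cK(c'\xi)+o(1)=cK(c'w)+o(1).\qedhere
\]
\end{proof}

\subsubsection{Results for the Transform and Its Inversion}

\begin{proof}[Proof of Proposition \ref{Gprop}]
Write $y_n(s)$, $s_n(s)$ and $u^{(n)}(s)$ for the orbit of $s\mathbf e$. The argument of step $n$ is a sum of earlier terms $y_m$ that includes $y_{n-1}$. So all these quantities, for $n\geq 0$, are non-decreasing in $s\in[0,\sigma]$, and all arguments are strictly increasing. Hence $s\mathbf e\in\cD$ for $0\le s<\sigma$, and by Lemma \ref{basin}(b) also for $\re s<\sigma$. By \eqref{wait} and Landau's theorem, $G(s)=F(s\mathbf e)$ on this half-plane.

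Let $s=\sigma+\ii t$ with $t\ne0$. The busy period $\Theta_N$ is non-arithmetic, since it equals the first service time when nobody arrives during that service. So $\re y_0(s)<y_0(\sigma)$ under either discipline.

If step $0$ is not saturated, $y_0$ is analytic at $s$. If it is saturated, then $|\phi_N'(s+y_0(s))|<\phi_N'(\zeta_N)=1$, and the implicit function theorem applied to \eqref{kendall} continues $y_0$ analytically to $s$. The factor $r_N(s)$ continues to $s$ by (A2). By induction $\re y_n(s)<y_n(\sigma)$ for all $n\ge0$, so all later arguments are interior. Moreover $\re u^{(N)}(s)\le u^{(N)}(s')$ for some $s'\in(0,\sigma)$. So $u^{(N)}(s)\in\cD$ by Lemma \ref{basin}(b), and $G$ continues analytically to $s$.

We turn to the point $\sigma$. We claim that, for small $z>0$, both $y_{n-1}(\sigma-z)$ and $s_n(\sigma-z)$ are convergent power series in $z^{\alpha_n}$ with negative linear coefficient. This is clear for $n=0$. If it holds up to $n$, then the argument of step $n$ is such a series too. An unsaturated step applies an analytic function with positive derivative. A saturated step applies $\psi_i$ at $\omega_i$. Since $s-\phi_i(s)$ has a non-degenerate maximum at $\zeta_i$, the function $\psi_i(\omega_i-d)$ is a convergent series in $\sqrt d$ with negative linear coefficient. In both cases the claim follows for $n+1$.

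Choose a multiple $n_0$ of $N$ such that $n_0-N\ge0$ exceeds the indices of all saturated and singular steps. Let $w=z^\alpha$. Then $u(w)=u^{(n_0)}(\sigma-z)$ is analytic in $w$, with $u'(0)<0$, and
\[
G(\sigma-z)=Q(z)F(u(w)),\qquad Q(z)=\prod_{n<n_0}r_{i_n}(s_n(\sigma-z)).
\]
By (A2), $z^pQ(z)$ is analytic in $w$ and positive at $w=0$. In case (1) the result now follows from Lemma \ref{saddle}.

In case (2) we have $u(0)\in\cD$, so $z^pG(\sigma-z)$ is analytic in $w$ and positive at $0$. If $p=0$, every factor $r_{i_n}(s_n)$ has a non-positive derivative in $w$ at $0$. This derivative is negative when $n\ge n_0$ and $\EE S_{i_n}>0$. So the linear coefficient of $G(\sigma-z)$ in $w$ is negative.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tauber}]
Write $\Pi=\Pi_{b,J}$. Let $h(x)=e^{\eta x}\PP(W>x)$ for $x\ge0$ and $h(x)=0$ for $x<0$. Take $\delta$ small, and take $\theta>\pi/2$ smaller than the angles of the sector and of the domain of $J$. For $0<\epsilon\le\delta$, let $\mathcal H_\epsilon$ be the contour that runs along a ray from $\delta e^{-\ii\theta}$ to $\epsilon e^{-\ii\theta}$, counterclockwise along an arc to $\epsilon e^{\ii\theta}$, and along a ray to $\delta e^{\ii\theta}$. Define
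\[
h_0(x)=\frac1{2\pi\ii}\int_{\mathcal H_\epsilon}e^{zx}L(z)\,dz\qquad(x\ge0),
\]
and $h_0(x)=0$ for $x<0$. The integral does not depend on $\epsilon$.

Take $\epsilon=1/x$ and substitute $z=\xi/x$. The constant $L_0$ contributes an exponentially small amount. The error term contributes $o(x^{b-1})$ by dominated convergence. Applying Hankel's formula for $1/\Gamma$ to each term of the series for $J$, we get
\begin{equation}\label{hankel}
h_0(x)=x^{b-1}(\Pi(\log x)+o(1)).
\end{equation}

For $\re z>\epsilon$, the Laplace transform of $h_0$ is
\[
\tilde L(z)=\frac1{2\pi\ii}\int_{\mathcal H_\epsilon}\frac{L(\xi)}{z-\xi}\,d\xi.
\]
As $\epsilon$ is arbitrary, $\tilde L$ continues analytically to each point $\ii t\ne0$. For $|z|<\delta$ and $\re z>0$, Cauchy's formula gives
\[
L(z)-\tilde L(z)=\frac1{2\pi\ii}\int_{\mathcal H_\delta}\frac{L(\xi)}{\xi-z}\,d\xi,
\]
which is analytic at $0$. So $L-\tilde L$ is analytic along the whole imaginary axis.

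Let $k\ge0$ be a Schwartz function with integral $1$ whose Fourier transform $\hat k$ has compact support. For $\epsilon>0$,
\[
\int(h-h_0)(y)e^{-\epsilon y}k(x-y)\,dy=\frac1{2\pi}\int(L-\tilde L)(\epsilon+\ii t)\hat k(t)e^{\ii tx}\,dt.
\]
Let $\epsilon\downarrow0$, using monotone convergence for $h$ and dominated convergence for $h_0$. The right side becomes the Fourier integral of a smooth function with compact support, so it decays faster than any power of $x$. By \eqref{hankel} and the uniform continuity of $\Pi$,
\begin{equation}\label{smooth}
(h*k)(x)=x^{b-1}(\Pi(\log x)+o(1)).
\end{equation}

Fix $d>0$. Since $e^{-\eta x}h(x)$ is non-increasing on $[0,\infty)$, for $x\ge2d$ we have
\[
(h*k)(x-d)\ge e^{-2\eta d}h(x)\int_{-d}^dk(y)\,dy.
\]
In particular $h(x)\le C(1+|x|)^{b-1}$. This bound in turn gives, for large $x$,
\[
(h*k)(x+d)\le e^{2\eta d}h(x)+Cx^{b-1}\int_{|y|>d}(1+|y|)^{|b-1|}k(y)\,dy,
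\]
where $C$ does not depend on $k$. Insert \eqref{smooth} in these two inequalities with $k(y)$ replaced by $Ak(Ay)$. Letting $x\to\infty$, then $A\to\infty$, and then $d\to0$, we obtain $x^{1-b}h(x)-\Pi(\log x)\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{osc}}\label{proof_osc}

Note that $\mu$ and $\Psi$ do not depend on the switchover times. For $w>0$, let $\hat s_n(w)$ and $\hat y_n(w)$ be the sequences \eqref{rec} for the orbit of $\Psi(w)$. We extend them to $n\in\ZZ$ by $\hat s_{n-N}(w)=\hat s_n(w/\mu)$ and $\hat y_{n-N}(w)=\hat y_n(w/\mu)$. Then $0<\hat s_n<\gamma$, and $\hat s_n\to0$ as $n\to\infty$. Also
\begin{equation}\label{left}
\hat s_n(w)=\gamma-\ell_nw(1+o(1))\qquad\text{as }n\to-\infty,
\end{equation}
where $\ell_n=-\hat s_n'(0)$ is the strictly increasing sequence of Lemma \ref{eigen}, extended by $\ell_{n+N}=\mu\ell_n$.

Since $\Psi'<0$, the numbers $d_n(w)=-w\hat s_n'(w)$ are positive. They decay geometrically as $n\to-\infty$ by scaling, and as $n\to\infty$ by Cauchy's estimate and the contraction near $0$. Differentiating \eqref{Kdef} gives
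\begin{equation}\label{dK}
\frac{wK'(w)}{K(w)}=\kappa-\sum_{n\in\ZZ}d_n(w)\,(\log r_{i_n})'(\hat s_n(w)).
\end{equation}

\begin{proof}[Proof of part (1)]
Let $\Lambda_i(s)=\log\EE e^{sY_i}$. Each $\Lambda_i'$ is meromorphic on $\CC$, and it has a pole if $Y_i$ is not constant. This is clear for gamma and phase-type laws. For bounded $Y_i$ it follows from Hadamard's theorem, since an entire function of exponential type without zeros is an exponential. Let $Z$ be the set of all poles of the $\Lambda_i'$. It is non-empty, closed and discrete, and $0\notin Z$.

Fix $w=1$. The right side of \eqref{dK} equals
\[
\frac{\sum_i\Lambda_i(t\gamma)}{\log\mu}-X(t),\qquad\text{where}\quad X(t)=t\sum_{n\in\ZZ}d_n\Lambda_{i_n}'(t\hat s_n).
\]
It is analytic in $t$ near $[0,t_0)$, so it suffices to show that it is not identically zero.

Suppose that it is. Then $X'(t)=(\gamma/\log\mu)\sum_i\Lambda_i'(t\gamma)$. The points $\hat s_n$ accumulate only at $0$ and $\gamma$, and $\sum_nd_n<\infty$. So $X$ is meromorphic on the connected set $\Omega=\CC\setminus\gamma^{-1}Z$. The identity for $X'$ extends to $\Omega$ and shows that $X$ has no pole there.

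Take $z_0\in Z$ of least modulus, and let it be a pole of $\Lambda_i'$. Let $n$ be large and negative with $i_n=i$, and put $t=z_0/\hat s_n$. This point is close to $z_0/\gamma$ and different from it, so $t\in\Omega$. The $n$th term of $X$ has a pole at $t$.

Suppose that the $m$th term has one too. Then $z_0\hat s_m/\hat s_n\in Z$, and $1\le\hat s_m/\hat s_n\le\gamma/\hat s_n$. Since $z_0$ is isolated in $Z$, this forces $\hat s_m=\hat s_n$. In particular $m$ is also large and negative. By \eqref{left} and $\inf_j\ell_{j+1}/\ell_j>1$, we get $m=n$. So $X$ has a pole at $t$, a contradiction.
\end{proof}

\begin{proof}[Proof of part (2)]
Differentiating $\hat s_{n+1}-\hat s_n=\hat y_n-\hat y_{n-N}$ and summing over a residue class shows that $\sum_jd_{jN+l}$ does not depend on $l$. So \eqref{dK} equals $D(\rho,w)\sum_iS_i$, where
\[
D(\rho,w)=\frac\gamma{\log\mu}-\sum_{j\in\ZZ}d_{jN}(w).
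\]
We may assume that the mean service time is $1$. Then $\phi(s)=\rho s/(N(1-s))$, and
\[
\gamma=1-\rho,\qquad a=\phi'(\gamma)=\frac1{N\rho},\qquad \phi''(\gamma)=2Na^2.
\]

Suppose first that $a\ge250$. Let $q_n=\hat s_n''(0)$, and let $\bar q$ be the maximum of the periodic sequence $q_n/\ell_n^2$. Differentiating $\hat s_n=\sum_{k=1}^N\phi(\hat s_{n-k})$ at $0$ gives
\[
\ell_n=a\sum_{k=1}^N\ell_{n-k},\qquad q_n=\sum_{k=1}^N\big(aq_{n-k}+2Na^2\ell_{n-k}^2\big)\le\Big(\frac{\bar q}a+2N\Big)\ell_n^2.
\]
Hence $\mu\ge a^N$ and $\bar q\le2N/(1-1/a)$.

The function $-\hat s_0'$ is the Laplace transform of a positive measure with mass $\ell_0$ and first moment $q_0$. By Jensen's inequality, $d_0(w)\ge w\ell_0e^{-wq_0/\ell_0}$. At $w=\ell_0/q_0$ we obtain
\[
d_0(w)\ge\frac1{e\bar q}\ge\frac{1-1/a}{2eN}>\frac1{N\log a}>\frac\gamma{\log\mu},
\]
because $(1-1/a)\log a>5.49>2e$. Thus $D(\rho,w)<0$, and $K$ is not constant.

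Now fix the value of $w$ just found for $\rho=1/(250N)$. It remains to show that $D(\cdot,w)$ is real-analytic on $(0,1)$. Since $H'(1/\mu)<1$, both $\mu$ and $v$ are analytic in $\rho$. For complex $\rho$ near a point of $(0,1)$, the map $f$ still has a Lipschitz constant smaller than $|\mu|^2$ near $u^*$. So the estimate \eqref{poincare} persists, and $\Psi$ is jointly analytic in $\rho$ and in its argument near $0$. This controls the terms of $D$ with $j\to-\infty$.

Finitely many further applications of $f$ bring the orbit into the neighborhood of $0$ on which $f$ contracts, and this too persists for nearby complex values of $\rho$ and $w$. So the series defining $D$ converges uniformly on a complex neighborhood, and $D(\cdot,w)$ is analytic. As it does not vanish identically, its zeros are isolated in $(0,1)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACLW} J. Abate, G. L. Choudhury, D. M. Lucantoni and W. Whitt. Asymptotic analysis of tail probabilities based on the computation of moments. \emph{Ann. Appl. Probab.} 5 (1995), 983--1007.

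\bibitem{AW} J. Abate and W. Whitt. Asymptotics for M/G/1 low-priority waiting-time tail probabilities. \emph{Queueing Systems} 25 (1997), 173--233.

\bibitem{BB} J. D. Biggins and N. H. Bingham. Near-constancy phenomena in branching processes. \emph{Math. Proc. Cambridge Philos. Soc.} 110 (1991), 545--558.

\bibitem{BMW} M. A. A. Boon, R. D. van der Mei and E. M. M. Winands. Applications of polling systems. \emph{Surv. Oper. Res. Manag. Sci.} 16 (2011), 67--82.

\bibitem{BDR} O. J. Boxma, Q. Deng and J. A. C. Resing. Polling systems with regularly varying service and/or switchover times. \emph{Adv. Perform. Anal.} 3 (2000), 71--107.

\bibitem{CW} G. L. Choudhury and W. Whitt. Computing distributions and moments in polling models by numerical transform inversion. \emph{Performance Evaluation} 25 (1996), 267--292.

\bibitem{Duffield} N. G. Duffield. Exponents for the tails of distributions in some polling models. \emph{Queueing Systems} 26 (1997), 105--119.

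\bibitem{FO} P. Flajolet and A. Odlyzko. Singularity analysis of generating functions. \emph{SIAM J. Discrete Math.} 3 (1990), 216--240.

\bibitem{Harris} T. E. Harris. Branching processes. \emph{Ann. Math. Statist.} 19 (1948), 474--494.

\bibitem{Kevei} P. Kevei. Regularly log-periodic functions and some applications. arXiv:1709.01996.

\bibitem{Korevaar} J. Korevaar. \emph{Tauberian Theory: A Century of Developments}. Springer, 2004.

\bibitem{Kutsenko} A. A. Kutsenko. Complete left-tail asymptotic for branching processes with immigration. arXiv:2506.03823.

\bibitem{MS} J. Mallet-Paret and G. R. Sell. Systems of differential delay equations: Floquet multipliers and discrete Lyapunov functions. \emph{J. Differential Equations} 125 (1996), 385--440.

\bibitem{Mei} R. D. van der Mei. Distribution of the delay in polling systems in heavy traffic. \emph{Performance Evaluation} 38 (1999), 133--148.

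\bibitem{Odlyzko} A. M. Odlyzko. Periodic oscillations of coefficients of power series that satisfy functional equations. \emph{Adv. Math.} 44 (1982), 180--205.

\bibitem{Resing} J. A. C. Resing. Polling systems and multitype branching processes. \emph{Queueing Systems} 13 (1993), 409--426.

\bibitem{Sidorova} N. Sidorova. Small deviations of a Galton--Watson process with immigration. arXiv:1509.01486.

\bibitem{Takagi} H. Takagi. \emph{Analysis of Polling Systems}. MIT Press, 1986.

\bibitem{Widder} D. V. Widder. \emph{The Laplace Transform}. Princeton University Press, 1941.

\end{thebibliography}

\end{document}
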